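# Symplectic homology from the iterates of the monodromy: all open books, all coefficients, and the circle action

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLean constructed a spectral sequence converging to the symplectic homology of a Lefschetz fibration. We construct such a spectral sequence for every Liouville domain and every open book supporting its boundary. We compute its first page over any ring in terms of the Floer homology of the iterates of the monodromy, and we construct an $S^1$-equivariant version. When symplectic homology vanishes, we prove a sharp lower bound for the Floer homology of every sufficiently long block of consecutive iterates. For a Milnor open book, the last nonzero page is given by the multiplicity of the singularity.

## 1. Introduction

Let $M$ be a connected Liouville domain of dimension $2n\ge4$. Let $(F,\phi)$ be an open book supporting $\partial M$. Thus $F$ is a Liouville domain and $\phi$ is an exact symplectomorphism supported in its interior. Such an open book always exists [Gi], and a Lefschetz fibration on $M$ provides one.

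We write $HF_*(\phi^k)$ for fixed point Floer homology with small positive slope at $\partial F$. The map $\phi$ induces an automorphism $\sigma$ of this group, with $\sigma^k=1$. Over a field we put
$$d_k=\dim\ker\big(1-\sigma: HF_*(\phi^k)\to HF_*(\phi^k)\big)\le \dim HF_*(\phi^k).$$
Degrees are taken mod 2 in general. They are integers once the canonical bundle of $M$ is trivialised (see §2.3).

### 1.1. Previous results

McLean [M2], building on [M1], proved the following.

* For a Lefschetz fibration there is a spectral sequence converging to $SH_*(M)$. Its columns are $H^{n-*}(M)$ and auxiliary groups $HF_*(\phi,k)$. He indicated an extension to open books for which $H^1(M)\to H^1(\partial M)$ is onto.
* Over a field whose characteristic does not divide $k$, the group $HF_*(\phi,k)$ is the $\mathbb Z/k$-invariant part of $HF_*(\phi^k,1)$. The latter lies in an exact triangle with two copies of $HF(\phi^k)$. The connecting map is not determined there.
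* Suppose $\phi$ is obtained from an identity map by positive stabilisations and the total space has **odd Euler characteristic**. Then $HF(\phi^k;\mathbb Q)\ne0$ for **infinitely many** $k$. The same conclusion holds if $SH_*(M;\mathbb Q)$ has infinite rank.

In [M3] he bounded the growth rate of $SH_*(M)$ in terms of the groups $HF(\phi^k)$ for open books, in characteristic zero only.

Later, Seidel [S2] used exact triangles of this type for the lowest iterates. Seidel [S1] and Shelukhin–Zhao [SZ] proved Smith inequalities, which propagate nonvanishing mod $p$ along the sparse sequences $k,pk,p^2k,\dots$. For isolated hypersurface singularities, McLean [M4] showed that the multiplicity is the least $k$ with $HF(\phi^k)\neq0$. I know of no stronger general form of the results of [M2].

### 1.2. New results

**Theorem A.** *Let $M$ and $(F,\phi)$ be arbitrary, and take coefficients in any commutative ring. There are graded modules and maps*
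$$H^{n-*}(M)=V_0\to V_1\to V_2\to\cdots,\qquad \varinjlim V_k=SH_*(M),$$
*and, for $k\ge1$, long exact sequences*
$$\cdots\to V_{k-1,j}\to V_{k,j}\to E_{k,j}\to V_{k-1,j-1}\to\cdots .$$
*With $E_0=V_0$, they give a spectral sequence $E^1_{k,j-k}=E_{k,j}\Rightarrow SH_j(M)$. Moreover:*

1. *For $k\ge1$ there are short exact sequences*
$$0\to\operatorname{coker}\big(1-\sigma\mid HF_j(\phi^k)\big)\to E_{k,j}\to\ker\big(1-\sigma\mid HF_{j-1}(\phi^k)\big)\to0 .$$
2. *There is an analogous system $V_k^{S^1}$, giving a spectral sequence that converges to $SH^{S^1}_*(M)$. Its columns are*
$$E^{S^1}_0=H^{n-*}(M)\otimes H_*(\mathbb{CP}^\infty),\qquad E^{S^1}_k=HF_*^{\mathbb Z/k}(\phi^k)\quad(k\ge1).$$
*If $k$ is invertible in the coefficient ring, then $E_k^{S^1}\cong HF_*(\phi^k)^\sigma$.*
3. *The filtration $\mathcal F_k=\operatorname{im}(V_k\to SH_*(M))$ satisfies $\mathcal F_k\cdot\mathcal F_l\subset\mathcal F_{k+l}$. It is linearly equivalent to the action filtration $\mathcal G_A=\operatorname{im}(SH^{<A}_*(M)\to SH_*(M))$. That is, for some integer $C$ and all $k\ge1$, we have $\mathcal G_k\subset\mathcal F_{Ck}$ and $\mathcal F_k\subset\mathcal G_{Ck}$.*

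Over every field it follows that $\dim E_k=2d_k$ for $k\geq 1$, and that
$$\dim\mathcal G_k\le\dim H^*(M)+2(d_1+\dots+d_{Ck}).$$
So the growth bound needs no restriction on the characteristic.

**Theorem B.** *Take coefficients in a field $\mathbb F$.*

1. *Suppose $SH_*(M)=0$. Let $\nu\ge1$ be the least integer for which $V_0\to V_\nu$ is zero.*

   (a) *The pages of the spectral sequence satisfy $E^{\nu}\neq0$ and $E^{\nu+1}=0$.*

   (b) *For **every** $j\ge0$,*
   $$d_{j+1}+d_{j+2}+\dots+d_{j+\nu}\ \ge\ \dim H^*(M;\mathbb F).$$

   (c) *If $\operatorname{char}\mathbb F=0$ and $H^i(M)\ne0$, there are integers $0=k_0<k_1<k_2<\cdots$ with $k_j-k_{j-1}\le\nu$ and $HF_{n-1-i+2j}(\phi^{k_j})^\sigma\ne0$ for all $j\ge1$.*

2. *If the ring $SH_*(M)$ has an element transcendental over $\mathbb F$, then $\{k:d_k\neq0\}$ is infinite with bounded gaps.*
3. *If $\operatorname{char}\mathbb F>0$ and $H^{n-*}(M)\to SH_*(M)$ is not an isomorphism, then $d_k\ne0$ for infinitely many $k$.*

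An open book obtained from $(F_0,\mathrm{id})$ by positive stabilisations supports $\partial(F_0\times D^2)$ [Gi, M2], and $SH_*(F_0\times D^2)=0$ [Oa]. So part 1 removes McLean's parity hypothesis. It also replaces "infinitely many $k$" by bounded gaps with a rank bound. It applies equally to every open book on the standard contact sphere, or on the boundary of any subcritical domain. Lefschetz numbers cannot give this result, since they all vanish for a Dehn twist of the annulus.

Equality holds in (b) for the trivial open book, where $\nu=1$ and $d_k=\dim H^*(F)$. The next theorem shows that the block length $\nu$ is also optimal.

**Theorem C.** *Let $f$ be a polynomial on $\mathbb C^n$ with an isolated singularity at $0$. For its Milnor open book, filled by the ball, $\nu=\operatorname{mult}_0f$ over every field. Moreover $d_1=\dots=d_{\nu-1}=0$.*

### 1.3. Tools and credit

We use the standard theory of Floer homology on exact symplectic manifolds. This includes continuation maps, products [Ri], the Borel construction [BO], and Floer homology of families [Hu].

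The form of Theorem A(2) is suggested by the contact homology of mapping tori [EGH, Fa]. The confinement argument in §3 is a variant of [M2, Appendix B] and [AS, Lemma 7.2]. That binding orbits can be discarded was shown for Lefschetz fibrations in [M1]; the proof in §4 is different and uses products. The use of the unit in Theorem B(1a) is Irie's argument from [GS]. Part (1c) follows the pattern of the Lusternik–Schnirelmann theory in [GG].

## 2. The model and its Floer groups

We use the conventions $\omega(\cdot,X_H)=dH$ and $\mathcal A_H(x)=\int x^*\lambda-\int H\,dt$. Floer's equation is $\partial_su+J(\partial_tu-X_H)=0$, with input at $s=+\infty$. Differentials, and continuation maps from $H$ to $H'\ge H$, do not increase action. Degenerate Hamiltonians are understood to be slightly perturbed. Endpoints of action windows are kept off the action spectrum.

### 2.1. The end of $\widehat M$

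Write $B=\partial F$ and $\widehat F=F\cup[1,\infty)\times B$, with $\lambda_F=r\alpha$ on the end. Let $\operatorname{Spec}$ be the set of periods of the Reeb field $R_\alpha$. It is closed and has measure zero. Put $T_0=\inf\operatorname{Spec}\in(0,\infty]$. Sets such as $\{r\le3\}$ are understood to contain $F$.

As usual, after a compactly supported isotopy, $\phi^*\lambda_F-\lambda_F=dS$ with $S$ supported in the interior of $F$. Let
$$P=(\mathbb R\times\widehat F)\big/\big((\theta+1,x)\sim(\theta,\phi(x))\big).$$
Put $\beta=\lambda_F+d(\zeta(\theta)S)$ for $0\le\theta\le1$, where $\zeta=0$ near $0$ and $\zeta=1$ near $1$. This is a one-form on $P$ with $d\beta=\omega_F$. The function $g=\beta(\partial_\theta)$ is supported in $\{r<1\}$.

Glue the exact symplectic manifolds
$$\big((0,\infty)\times P,\ \rho\,d\theta+\beta\big)\quad\text{and}\quad\big(\mathbb C\times(1,\infty)\times B,\ \rho\,d\theta+r\alpha\big),$$
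where $w\in\mathbb C$ has coordinates $\rho=\pi|w|^2$ and $\theta=\arg w/2\pi$. The Liouville field $Z$ satisfies $Z\rho=\rho+g$ and $Zr=r$.

Fix a convex function $h(r)$ with $h=4$ for $r\le3$, $h'>0$ for $r>3$, and $h=r$ for $r\ge5$. Put $c=\max|g|+4$. For $0<\varepsilon\le1$, the function $K=\rho+\varepsilon h$ satisfies
$$|ZK-K|\le c.\tag{1}$$

The hypersurface $\{\rho+h=c+1\}$ is therefore transverse to $Z$. It is the Thurston–Winkelnkemper–Giroux contact manifold of $(F,\phi)$. The region $\mathcal E=\{\rho+h\ge c+1\}$ is the positive half of its symplectisation. Hence
$$\widehat M=M_0\cup\mathcal E,$$
where $M_0$ is a Liouville domain with completion $\widehat M$. Extend $\rho$ and $h$ to smooth nonnegative functions on $\widehat M$, with $\rho+h<c+1$ in the interior of $M_0$.

On $\mathcal E$ we have $X_\rho=\partial_\theta$, $X_h=h'(r)R_\alpha$ and $\{\rho,h\}=0$. Where $\rho>0$ we also have $d\theta(X_H)=\partial H/\partial\rho$ for every $H$. This gives the following observation.

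> **(O)** The flow of $f(\rho)+\psi(h)$ preserves $\mathcal E$. Its one-periodic orbits in $\mathcal E$ lie where $f'(\rho)\in\mathbb Z$, or where $\rho=0$ and $|\psi'(r)|\in\operatorname{Spec}\cup\{0\}$.

### 2.2. Floer homology with two slopes

Fix a compatible almost complex structure $J_\infty=j\oplus J^v$ on $\mathcal E$, split into base and fibre directions. Here $j\partial_\rho=\partial_\theta$ for $\rho\ge1$. For $r\geq1$, $J^v$ is a fixed cylindrical structure with $dr\circ J^v=-r\alpha$. All almost complex structures equal $J_\infty$ outside a compact set.

Let $a\in(0,\infty)\setminus\mathbb Z$ and $|b|\notin\operatorname{Spec}\cup\{0\}$. A Hamiltonian is *admissible with slopes $(a,b)$* if, outside a compact set, it equals $f(t,w)+\psi(h)$, where $f=a\rho+\text{const}$ for large $\rho$ and $\psi=bh+\text{const}$ for large $h$. Its one-periodic orbits lie in a compact set.

We need two maximum principles. Suppose the Hamiltonian term of a Floer equation on a Riemann surface has base part $\rho\otimes\gamma_1$ for large $\rho$, and fibre part $r\otimes\gamma_2$ for large $r$, with $d\gamma_i\le0$. Write $d^c$ for $d$ composed with the complex structure of the surface. In these two regions, respectively, a solution satisfies
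$$-d^c(\rho\circ u)=u^*d\theta-\gamma_1,\qquad -d^c(r\circ u)=u^*(r\alpha)-(r\circ u)\gamma_2.\tag{2}$$
The exterior derivative of the first right-hand side is $-d\gamma_1\ge0$. That of the second is the fibre energy density minus $(r\circ u)\,d\gamma_2$, so it is also nonnegative. Thus $\rho\circ u$ and $r\circ u$ are subharmonic where they are large, and solutions stay in a fixed compact set.

The usual constructions now give:

* groups $HF(a,b)$, depending only on the slopes;
* functorial continuation maps $HF(a,b)\to HF(a',b')$ for $a\le a'$ and $b\le b'$;
* products $HF(a,b)\otimes HF(a',b')\to HF(a+a',b+b')$ commuting with continuation, whenever all three pairs of slopes are admissible;
* for $b>0$, units $e\in HF(a,b)$, preserved by continuation, such that multiplication by $e$ is the continuation map.

For the last two items, use the Hamiltonian term $\rho\otimes\gamma_1+h\otimes\gamma_2$ outside a compact set. Energy is bounded because $\rho,h\ge0$ and $\{\rho,h\}=0$ there.

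We also use the Borel construction of [BO]. It takes data $(H_z,J_z)$ for $z\in S^{2N+1}$, invariant under simultaneous rotation of $t$ and $z$. It counts pairs $(z(s),u)$ modulo $\mathbb R\times S^1$. Here $z(s)$ is a horizontal lift of a gradient line of a perfect Morse function on $\mathbb{CP}^N$, and $u$ solves Floer's equation for $(H_{z(s)},J_{z(s)})$. The resulting groups $HF^{(N)}$ have direct limit $HF^{S^1}$.

There are natural exact triangles relating $HF^{(N-1)}$, $HF^{(N)}$ and a shift of $HF$. The five lemma therefore gives:

> **(Eq)** If a continuation map, or a direct limit of such maps, is an isomorphism, then so is its equivariant version.

**Lemma 1.** *Let $H\le H'$, and let $I$ be an action window. Suppose $H$ and $H'$ have the same one-periodic orbits with action in $I$, and agree near them. Then the continuation map $HF^I(H)\to HF^I(H')$ is an isomorphism, also equivariantly.*

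*Proof.* Add the same small perturbation to both Hamiltonians. The two complexes then have the same generators. For a monotone linear homotopy, a continuation cylinder strictly lowers action unless it is independent of $s$. The $s$-independent cylinders are regular, and there is one for each generator. So the chain map is triangular with units on the diagonal. Now apply (Eq). ∎

Define
$$V_k=HF(a,b)\quad(k<a<k+1,\ 0<b<T_0),\qquad V_\infty=\varinjlim_{a,b}HF(a,b),$$
and define $V_k^{S^1}$ and $V_\infty^{S^1}$ in the same way.

Continuation maps within the range defining $V_k$ are isomorphisms. To see this, compare $a\rho+bh$ with $f(\rho)+\psi(h)$, where $f$ and $\psi$ are convex, have the larger slopes at infinity, and agree with the linear functions on $[0,c+2]$. By (O) there are no new orbits, so Lemma 1 applies. Thus $V_k$ and the maps $V_{k-1}\to V_k$ are well defined.

### 2.3. Floer homology of the iterates

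For $y\in\mathbb R/\mathbb Z$, let $P_y\to S^1$ be the pullback of $P$ by $t\mapsto y+kt$. Its sections form the twisted loop space of $\phi^k$. The group $HF_*(\phi^k)$ is the Floer homology of these sections, with a Hamiltonian term of slope $b\in(0,T_0)$.

A trivialisation of the canonical bundle of $M$, together with the frame $\partial_\rho$ of the base direction, trivialises the vertical canonical bundle. This defines our integer grading. It is the grading induced by the contact structure of $\partial M$.

As $y$ varies, these Floer groups form a local system on $\mathbb R/\mathbb Z$. Its monodromy is induced by $\phi$, and it is the automorphism $\sigma$. Rotating loops by $\tau$ takes $P_y$ to $P_{y-k\tau}$, so the stabiliser of $y$ is $\mathbb Z/k$. The Borel construction for this $\mathbb Z/k$-action is a family of twisted loop spaces over
$$\mathcal L_N=(\mathbb R/\mathbb Z\times S^{2N+1})/S^1\cong S^{2N+1}/(\mathbb Z/k).$$
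In particular $\sigma^k=1$.

Choose a gradient-like Morse–Smale vector field on $\mathcal L_N$, and Floer data parametrised by $\mathcal L_N$. The *family complex* is generated by pairs consisting of a zero of the vector field and a Floer generator above it. Its differential counts flow lines together with continuation solutions above them [Hu]. The direct limit of its homology over $N$ is, by definition, $HF_*^{\mathbb Z/k}(\phi^k)$. This is the homological version of the construction in [S1, SZ].

Filtering by Morse index gives two facts.

* **(F1)** Over $\mathcal L_0=\mathbb R/\mathbb Z$, use a vector field with two zeros. The family complex is the cone of the difference of the continuation maps along the two arcs. Up to an isomorphism, this difference induces $1-\sigma$. So the homology lies in the short exact sequences of Theorem A(1).
* **(F2)** There is a spectral sequence $H_*(\mathbb Z/k;HF_*(\phi^k))\Rightarrow HF_*^{\mathbb Z/k}(\phi^k)$. If $k$ is invertible, it gives $HF^{\mathbb Z/k}_*(\phi^k)\cong HF_*(\phi^k)^\sigma$.

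## 3. Crossing an integer slope

**Proposition 2.** *For $k\ge1$, the map $V_{k-1}\to V_k$ lies in a long exact sequence whose third term $E_k$ is the family Floer homology over $\mathcal L_0$. Equivariantly, the third term is $E_k^{S^1}=HF_*^{\mathbb Z/k}(\phi^k)$.*

*Proof.* Fix $0<b<T_0$.

**Step 1: a nondegenerate connection.** Choose a small function $\kappa:P\to\mathbb R$, supported in $\{r<6\}$, which for $r\ge2$ depends only on $r$ and satisfies
$$0<k\kappa'(r)+bh'(r)<T_0.$$
A small multiple of a bump function that has positive derivative on $[2,4]$ will do.

Let $\xi=\partial_\theta+X_\kappa$, where $X_\kappa$ is the fibrewise Hamiltonian field. It spans the kernel of $\Omega=\omega_F-d\kappa\wedge d\theta$ and preserves $h$. Its return map differs from $\phi$ by a compactly supported Hamiltonian isotopy.

All one-periodic orbits of $k\xi+bX_h$ lie in $\{r<2\}$, where $X_h=0$. A generic small change of $\kappa$ in this region makes them nondegenerate. We compute the groups of §2.3 using the connection $\nabla$ defined by $\xi$ and the Hamiltonian term $bh$.

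**Step 2: the exact sequence.** Fix a cutoff function $\eta$, equal to $1$ on $[-4,4]$ and supported in $(-5,5)$. We may assume $|\kappa|<1$ and $(k+1)\max|\eta'|\max|\kappa|<\frac14$. For large $R$, put
$$p=\rho-R+\eta(\rho-R)\kappa .$$
The strip $\{|p|\le3\}$ is $[-3,3]\times P$, with symplectic form $dp\wedge d\theta+\Omega$. On it $X_p=\xi$.

Choose a function $\chi$ with $\chi=0$ on $(-\infty,-1]$, $\chi'=1$ on $[1,\infty)$, $0\le\chi''\le1$, $\chi'(0)=\frac12$ and $\chi''(0)>0$. Set
$$H_0=(k-\tfrac12)(p+R)+bh,\qquad H_1=H_0+\chi(p).$$
These Hamiltonians are admissible, and they compute $V_{k-1}$ and $V_k$.

In $\mathcal E$, off the strip, their $\rho$-derivatives have the form $(k\pm\frac12)(1+\eta'\kappa)$, which is never an integer. They have no orbits in $\mathcal E\cap\{\rho=0\}$, since $b<T_0$. On the strip their $\rho$-derivatives are $k-\frac12$ and $k-\frac12+\chi'(p)$. Hence all orbits of $H_0$ lie in $M_0$, with action bounded independently of $R$.

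The additional orbits of $H_1$ are the orbits of $k\xi+bX_h$ on $\{p=0\}$. They wind $k$ times in $\theta$, and their action is
$$kR-(k-\tfrac12)R+O(1)=R/2+O(1).$$
Fix $R$ large and put $A=R/4$. Lemma 1 identifies $HF(H_0)$ with $HF^{<A}(H_1)$. We obtain the required long exact sequence with $E_k=HF^{>A}(H_1)$, and likewise equivariantly.

**Step 3: the Floer data.** Fix $N\ge0$; the case $N=0$ is the nonequivariant one. Let $m(y,z)$ be a small function on $\mathcal L_N$. Let $\mu(p)$ be a cutoff function equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Add $\mu(p)\,m(\theta-kt,z)$ to $H_1$. On the strip the Hamiltonian becomes
$$kp+Q_z(p,\theta-kt)+bh+\text{const},\qquad Q_z(p,y)=\chi(p)-\tfrac p2+\mu(p)m(y,z).$$

Couple the gradient flow in $z$ to the equation $\dot y=-\partial_ym(y,z)$. This defines a vector field on $\mathcal L_N$. As usual, take $m$ to be a fixed Morse function of $y$ in flow-invariant trivialisations near the critical points in $\mathbb{CP}^N$, and generic elsewhere. The vector field is then gradient-like and Morse–Smale.

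On the strip choose $J_{t,z}$ with $J\partial_p=\xi$, preserving the vertical tangent spaces. Its vertical part $J^v_{t,z}$ is independent of $p$, equals $J^v$ for large $r$, and is otherwise generic.

**Step 4: confinement.** We claim that a Floer cylinder $u$ with both ends of action greater than $A$ stays in the strip.

Choose $\ell\in(2,3)$ such that $\pm\ell$ are regular values of $p\circ u$. Let $\Sigma$ be either $\{p\circ u\ge\ell\}$ or $\{p\circ u\le-\ell\}$. It is a compact subsurface of the cylinder. Near $\partial\Sigma$, as in (2),
$$-d^c(p\circ u)=u^*d\theta-(k\pm\tfrac12)\,dt.\tag{3}$$

By Stokes' theorem, $\int_{\partial\Sigma}dt=0$. We also have $\int_{\partial\Sigma}u^*d\theta=0$. In the first case this follows from Stokes' theorem on $\Sigma$. In the second case, apply Stokes' theorem to the *complement* of $\Sigma$. The form $u^*d\theta$ is defined there, and the two ends contribute $k$ and $-k$. In particular, $d\theta$ need not extend over $M_0$.

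So the left side of (3) integrates to zero over $\partial\Sigma$. This integral is that of the outward normal derivative of $p\circ u$, which is nonzero and has the same sign on all of $\partial\Sigma$. Hence $\partial\Sigma$ is empty, and so is $\Sigma$. This proves the claim.

**Step 5: the base component.** For such a cylinder, put $y=\theta\circ u-kt$ and $v=(p\circ u,y)$. This map takes values in the flat cylinder $\mathbb R\times\mathbb R/\mathbb Z$, and it satisfies
$$\partial_sv+j\partial_tv+\nabla Q_{z(s)}(v)=0.\tag{4}$$

We show that $v$ is independent of $t$, by the standard argument for small Hamiltonians (compare [SaZ]). The loops $v(s,\cdot)$ are contractible, so $v'=\partial_tv$ has mean zero on each circle. It decays exponentially as $|s|\to\infty$. Differentiating (4), integrating by parts and using Wirtinger's inequality, we get
$$2\pi\|v'\|_{L^2}\le\|\partial_sv'+j\partial_tv'\|_{L^2}\le\sup\|\operatorname{Hess}Q_z\|\;\|v'\|_{L^2}.\tag{5}$$
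For small $m$ the Hessian has norm at most $2$. Hence $v'=0$. The same argument on a circle shows that the generators project to critical points of $Q_z$.

For small $m$, the derivative $\partial_pQ_z$ has the sign of $p$. So $|p|$ is nonincreasing in $s$. It tends to zero as $s\to-\infty$, and therefore $p\equiv0$. Thus $(y(s),z(s))$ is a flow line of the vector field of Step 3.

**Step 6: the vertical component.** What remains of $u$ is a path of sections $x(s,\cdot)$ of $P_{y(s)}$, satisfying
$$\nabla_sx+J^v_{t,z(s)}(\nabla_tx-bX_h)=0 .$$
This is exactly the equation defining the family complex over $\mathcal L_N$. Conversely, each solution of the family problem gives a Floer cylinder in the strip. Since $J^v_{t,z}$ may depend on $\theta$, it provides arbitrary families of almost complex structures over $\mathcal L_N$. A generic choice therefore makes the family problem regular.

The linearised operator is triangular. The vertical operator is a suboperator, and the linearisation of (4), coupled to $z(s)$, is the quotient. The quotient preserves Fourier modes in $t$. By (5), applied also to the adjoint, it is invertible on the nonzero modes. On the zero mode it is the linearised flow-line operator.

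Consequently the two problems have the same indices, regularity properties and determinant lines, compatibly with gluing. In the frame $\partial_p$, the base contributes Conley–Zehnder index $1$ at a minimum of $m(\cdot,z)$ and $0$ at a maximum. These are the degrees of the corresponding Morse generators. So the graded complexes coincide.

Steps 4–6 apply unchanged to $s$-dependent data of the same form. The identification therefore commutes with changes of data and with increasing $N$. Taking $N=0$, and then the limit $N\to\infty$, proves the proposition. ∎

## 4. The binding does not contribute

We now show that increasing $a$ alone computes $V_\infty$. The point is that the unit comes from a group with *negative* fibre slope. Multiplying by this lift trades fibre slope for base slope.

Fix $0<\delta<T_0/4$ and put $a_0=n+\frac12$.

**Lemma 3.** *The unit $e\in HF(a_0,\delta)$ is the image of a class $\tilde e\in HF(a_0,-\delta)$.*

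*Proof.* Let $L$ be large. Choose $\psi$ with $\psi(x)=-\delta x$ for $x\le L$, $\psi''>0$ on $(L,L+1)$, and $\psi'=\delta$ for $x\ge L+1$. For $a\in\{\frac12,a_0\}$, put $G_a=a\rho+\psi(h)$. Then $G_a\ge a\rho-\delta h$.

By (O), the only orbits of $G_a$ that are not orbits of $a\rho-\delta h$ are the constant orbits on
$$\Gamma=\{\rho=0,\ \psi'(r)=0\}\cong B.$$
Their action is at least $\delta L$. All other orbits lie in $M_0$ and have action bounded independently of $L$. For large $L$ and $A=\delta L/2$, Lemma 1 gives exact sequences
$$HF(a,-\delta)\to HF(a,\delta)\to HF^{>A}(G_a).$$
They are compatible with continuation in $a$. The unit in $HF(a_0,\delta)$ comes from $HF(\frac12,\delta)$. It therefore suffices to show that
$$HF^{>A}(G_{1/2})\to HF^{>A}(G_{a_0})\tag{6}$$
is zero.

The family $\Gamma$ is Morse–Bott. Add $\epsilon q$ to both Hamiltonians, where $q$ is compactly supported and is pulled back from a Morse function on $B$ near $\Gamma$. For small $\epsilon$, the generators in (6) are the critical points of $q|_\Gamma$.

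Compute their Conley–Zehnder indices in constant trivialisations. The factor $\mathbb C$ contributes $2\lfloor a\rfloor+1$. On the other factor, of dimension $2n-2$, the unperturbed linearised flow is unipotent. That factor therefore contributes an integer in $[-(n-1),n-1]$. Since $2\lfloor a_0\rfloor=2n$, no generator of the source of (6) has the same index as a generator of the target.

Use a monotone linear homotopy. Since $\rho=0$ on $\Gamma$, the cylinders counted in (6) have energy $O(\epsilon)$. We claim that, as $\epsilon\to0$, all their loops $u(s,\cdot)$ become uniformly $C^0$-close to constant loops in $\Gamma$.

Otherwise there is a sequence of such cylinders, each containing a loop at a fixed small positive distance from these constant loops. Translate that loop to $s=0$ and pass to a limit. The limit has zero energy. So it is a one-periodic orbit of $G_{1/2}$ or $G_{a_0}$ at that distance from $\Gamma$, and there is no such orbit.

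Each cylinder is therefore homotopic, relative to its ends, to a path of constant loops. Its Fredholm index is the difference of the indices computed above, which is nonzero. So (6) counts no cylinders. ∎

**Proposition 4.** *The map $\varinjlim_kV_k\to V_\infty$ is an isomorphism, also equivariantly. There is a constant $C$ such that, for $b>0$, the image of $HF(a,b)$ in $V_\infty$ lies in the image of $V_k$ whenever $k\ge C(a+b+1)$.*

*Proof.* Choose $b_0\in(\delta,2\delta)$ such that $b_i=b_0+i\delta\notin\operatorname{Spec}$ for all $i\ge-1$. Use only base slopes $a\notin\frac12\mathbb Z$. Multiplication by $\tilde e$ defines maps
$$T:HF(a,b_i)\to HF(a+a_0,b_{i-1})\qquad(i\ge0),$$
which commute with continuation. By Lemma 3, $T$ followed by continuation to $HF(a+a_0,b_{i+1})$ is multiplication by $e$. So this composite is the continuation map.

It follows that $x\in HF(a,b_i)$ and $T^ix\in HF(a+ia_0,b_0)$ have the same image in $V_\infty$. This proves surjectivity and the quantitative statement.

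For injectivity, put $W_i=\varinjlim_aHF(a,b_i)$, and let $\iota:W_i\to W_{i+1}$ be continuation. Then $W_0=\varinjlim V_k$, and
$$\iota T=T\iota,\qquad\iota^2T=\iota .$$
Since $b_1<T_0$, the map $\iota:W_0\to W_1$ is an isomorphism. Hence $\iota T=\mathrm{id}$ on $W_0$. If $x\in W_0$ and $\iota^ix=0$, then
$$x=(\iota T)^ix=T^i\iota^ix=0.$$
The equivariant statement follows from (Eq). ∎

## 5. Comparison with symplectic homology

Let $D\subset\widehat M$ be a Liouville domain with completion $\widehat M$. Let $\mathcal C(D)$ be the directed set of Hamiltonians that are negative on $D$ and equal to a constant greater than $1$ outside a compact set. We use the standard description
$$SH^{<A}_*(D)=\varinjlim_{H\in\mathcal C(D)}HF_*^{(-1,A)}(H),\qquad0<A\le\infty,$$
and its equivariant version. Transfer maps are induced by inclusions of these directed sets. The equivalence with the definition by linear Hamiltonians is the flattening argument of [CFO] and [CO, §5]. We repeat that argument below for our Hamiltonians.

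These groups may be computed using $J_\infty$. Indeed, $J_\infty$ is geometrically bounded, and Floer cylinders are holomorphic outside a compact set. By monotonicity, cylinders of bounded energy stay in a compact set that is unaffected by changing $J$ sufficiently far out. Lemma 1 also holds for $H\in\mathcal C(D)$ in these windows, which exclude the constant orbits at infinity.

**Proposition 5.** *For $0<\varepsilon\le1$ and $R\ge c+1$, let $D=\{\rho+\varepsilon h\le R\}$. Put $\mathcal P=\mathbb Z_{\ge0}\cup\varepsilon^{-1}\operatorname{Spec}$.*

(a) *There is an isomorphism $SH_*(D)\cong V_\infty$, compatible with the transfer map to $SH_*(M_0)$.*

(b) *Let $a>0$ with $a\notin\mathcal P$. The image of $SH^{<A}_*(D)$ in $V_\infty$ is contained in that of $HF(a,\varepsilon a)$ if $A\le a(R-c)$. It contains that image if $A>a(R+c+1)+1$.*

(c) *Let $\mathcal S\subset(0,\infty)\setminus\mathbb Z$ be finite. For small $\varepsilon$ and large $R$, the numbers $aR$ with $a\in\mathcal S$ are not Reeb periods of $\partial D$, and*
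$$SH_*^{<aR}(D)\cong V_{\lfloor a\rfloor}\qquad(a\in\mathcal S).$$
*These isomorphisms commute with increasing $a$ and with the maps to $V_\infty$.*

*The same statements hold equivariantly.*

*Proof.* Put $K=\rho+\varepsilon h$. By (O), the periods of $X_K$ in $\mathcal E$ lie in the closed set $\mathcal P$.

Choose a strictly increasing sequence of Hamiltonians $L_i=f_i(K)$. Here $f_i$ is convex, equals $-1/i$ for $K\le R$, and has slope $a_i\notin\mathcal P$ for $K\ge R+1/i$, with $a_i\to\infty$. This sequence is cofinal among the admissible Hamiltonians that are negative on $D$.

Recall that $\lambda(X_K)=ZK$. An orbit at a level $K\geq R$ where $f_i'=T$ therefore has action $T\,\overline{ZK}-f_i(K)$, where the bar denotes the average along the orbit. By (1) and convexity,
$$T(R-c)\le\mathcal A\le T(R+c+1)+1.\tag{7}$$
This also holds for the constant orbits, with $T=0$. In particular, all actions are nonnegative.

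Now flatten $L_i$ to a Hamiltonian $L_i'\le L_i$. Keep it unchanged for $K\le R_i$, let its slope decrease to zero on $[R_i,R_i+1]$, and make it constant afterwards. The new orbits have $T\le a_i-\operatorname{dist}(a_i,\mathcal P)$. Their action is at most
$$T(R_i+1+c)-f_i(R_i),$$
which tends to $-\infty$ as $R_i\to\infty$.

Choose $R_i$ increasing so quickly that these actions are below $-1$ and the $L_i'$ form an increasing cofinal sequence in $\mathcal C(D)$. Lemma 1 then gives
$$SH^{<A}_*(D)\cong\varinjlim_iHF^{(-1,A)}_*(L_i).\tag{8}$$
For $A=\infty$ the right side is $V_\infty$. The map (8) is induced by continuation from $\mathcal C(D)$ to the admissible Hamiltonians negative on $D$. So it commutes with transfer maps. This proves (a).

For $a\notin\mathcal P$ and large $i$, define $L_i^a\le L_i$ as follows. Follow $f_i$ until its slope reaches $a$, continue linearly, and smooth slightly. For finitely many values of $a$, we may arrange that these Hamiltonians increase with both $i$ and $a$. The Hamiltonian $L_i^a$ computes $HF(a,\varepsilon a)$. Its orbits are exactly the orbits of $L_i$ with $T<a$.

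If $A\le a(R-c)$, then (7) and Lemma 1 identify $HF^{(-1,A)}(L_i)$ with $HF^{(-1,A)}(L_i^a)$. If $A>a(R+c+1)+1$, then $HF^{(-1,A)}(L^a_i)=HF(L_i^a)$. These two observations prove (b).

For (c), take $\varepsilon(1+\max\mathcal S)<T_0$. Then $\mathcal S$ has positive distance from $\mathcal P$. For large $R$ and $a\in\mathcal S$, (7) shows that an orbit of $L_i$ has action below $aR$ exactly when $T<a$. Lemma 1 gives
$$V_{\lfloor a\rfloor}=HF(L_i^a)\cong HF^{(-1,aR)}(L_i).$$
All the maps involved are continuation maps, so they commute as claimed. Finally, by (1), the Reeb periods of $\partial D$ lie in the intervals $[T(R-c),T(R+c)]$ with $0<T\in\mathcal P$. For large $R$ these intervals miss $aR$. ∎

**Proof of Theorem A.** Propositions 4 and 5(a) give $\varinjlim V_k=SH_*(M)$, and likewise equivariantly.

Apply Proposition 5(c) with $a=\frac14$. All Reeb periods of $\partial D$ are then at least $R-c>R/4$. Hence
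$$V_0=H^{n-*}(M),\qquad V_0^{S^1}=H^{n-*}(M)\otimes H_*(\mathbb{CP}^\infty),$$
and the maps from these groups to symplectic homology are the usual ones.

Put $V_k=0$ for $k<0$. Proposition 2 provides two exact couples. Each is bounded below, so its spectral sequence converges to the direct limit. Parts 1 and 2 follow from (F1) and (F2).

The pair-of-pants product restricts to $SH^{<A}(D)\otimes SH^{<A'}(D)\to SH^{<A+A'}(D)$, and transfer maps are ring homomorphisms [Ri, CO]. Proposition 5(c) with $\mathcal S=\{k+\frac14,\ l+\frac14,\ k+l+\frac12\}$ therefore gives $\mathcal F_k\cdot\mathcal F_l\subset\mathcal F_{k+l}$.

Proposition 5(b) for $D=M_0$, together with Proposition 4, shows that $\mathcal F$ is linearly equivalent to the action filtration of $M_0$. The action filtrations of $M$ and $M_0$ are linearly equivalent, since each domain lies inside a Liouville rescaling of the other. ∎

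## 6. Proofs of Theorems B and C

We use the Smith inequality of Seidel and Shelukhin–Zhao [S1, SZ], in the form stated in [CGG, Theorem 2.5]. For a Liouville domain $D$ and a prime $p$,
$$\dim SH^{pI}(D;\mathbb F_p)\ge\dim SH^I(D;\mathbb F_p).\tag{9}$$
Here $I$ is an action window, possibly unbounded below, and the endpoints of $I$ and $pI$ lie outside the action spectrum.

Apply (9) repeatedly until the window lies below all Reeb periods. With Proposition 5(c), this gives
$$\dim V_j\ge\dim H^*(M;\mathbb F)\qquad(j\ge0)\tag{10}$$
in positive characteristic. Both sides are computed by finite complexes of free abelian groups. Taking $p$ large therefore gives (10) in characteristic zero as well.

**Proof of B(1a).** The number $\nu$ exists because $V_0$ is finite-dimensional and $\varinjlim V_k=0$. Apply Proposition 5(c) with
$$\mathcal S=\{\tfrac14,\ \nu+\tfrac14,\ j+\tfrac14,\ j+\nu+\tfrac12\}.$$
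The unit comes from $V_0$, so it vanishes in $SH^{<(\nu+1/4)R}(D)$. Multiplication by this class is the natural map $SH^{<(j+1/4)R}(D)\to SH^{<(j+\nu+1/2)R}(D)$. Hence
$$V_j\to V_{j+\nu}\ \text{ is zero for every }j\ge0.\tag{11}$$

In the derived couple with page $E^{\nu+1}$, the other term consists of the images of the maps (11). So $E^{\nu+1}=0$. Column zero of $E^\nu$ is $V_0/\ker(V_0\to V_{\nu-1})$, which is nonzero by minimality of $\nu$. ∎

**Proof of B(1b).** The quantity $\dim\ker+\dim\operatorname{coker}$ is subadditive under composition of linear maps. For $V_{k-1}\to V_k$ it equals $\dim E_k=2d_k$. By (10) and (11),
$$2\dim H^*(M)\le\dim V_j+\dim V_{j+\nu}\le2(d_{j+1}+\dots+d_{j+\nu}).\qquad∎$$

**Proof of B(1c).** Let $U$ be the operator of degree $-2$ in the Gysin sequence. By Theorem A(2), $\dim E_k^{S^1}=d_k$. The Gysin sequence for the action window defining $E_k$ gives
$$2d_k=\dim E_k=2\dim\ker\big(U\mid E_k^{S^1}\big).$$
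So $U=0$ on $E_k^{S^1}$ for $k\geq1$.

Put $N_k=\ker(V_0^{S^1}\to V_k^{S^1})$. These subspaces exhaust $V_0^{S^1}$, since $SH_*(M)=0$ implies $SH_*^{S^1}(M)=0$. They have two further properties.

* *If $x\in N_k$ with $k\ge1$, then $Ux\in N_{k-1}$.* The image of $x$ in $V_{k-1}^{S^1}$ comes from $E_k^{S^1}$, on which $U$ vanishes.
* *If $Ux\in N_k$, then $x\in N_{k+\nu}$.* By the Gysin sequence, the image of $x$ in $V_k^{S^1}$ comes from $V_k$. Now apply (11).

Take $0\ne x\in H^i(M)$ and put $x_j=x\otimes[\mathbb{CP}^{j-1}]$, with $x_0=0$. Then $Ux_j=x_{j-1}$. Let $k_j$ be the least $k\geq0$ with $x_j\in N_k$. The two properties give $1\le k_j-k_{j-1}\le\nu$.

The class $x_j$ has degree $n-i+2j-2$. It survives to $V^{S^1}_{k_j-1}$ and dies in $V^{S^1}_{k_j}$. So $E_{k_j}^{S^1}\cong HF_*(\phi^{k_j})^\sigma$ is nonzero in degree $n-1-i+2j$. ∎

**Proof of B(2).** Let $x\in\mathcal F_l$ be transcendental, with $l\ge1$. Suppose $d_{j+1}=\dots=d_{j+l}=0$. Then
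$$x\cdot\mathcal F_j\subset\mathcal F_{j+l}=\mathcal F_j.$$
Since $1\in\mathcal F_j$, the finite-dimensional space $\mathcal F_j$ contains all powers of $x$. This is a contradiction. ∎

**Proof of B(3).** Let $p=\operatorname{char}\mathbb F$. By hypothesis, some map $V_{k-1}\to V_k$ is not an isomorphism. Fix an irrational $\tau\in(0,\frac12)$ and an integer $i\ge1$. Apply Proposition 5(c) with $\mathcal S=\{k\pm\tau,\ p^i(k\pm\tau)\}$.

For $I=((k-\tau)R,(k+\tau)R)$ we have $SH^I(D)\ne0$. By (9), $SH^{p^iI}(D)\neq0$. So $V_{l-1}\to V_l$ fails to be an isomorphism for some integer $l$ between $p^i(k-\tau)$ and $p^i(k+\tau)$. For this $l$ we have $d_l\neq0$. Now let $i\to\infty$. ∎

**Proof of Theorem C.** We use [M4, Theorem 1.2 and Corollary 1.3]. The group denoted there by $HF^{-j}(\phi^k,+)$ is our $HF_j(\phi^k)$.

For a divisor $Y$ over $0\in\mathbb C^n$, let $A(Y)$ be its log discrepancy. Put
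$$\mu_k=\inf\Big\{\frac{k}{\operatorname{ord}_Yf}\,A(Y)\ :\ \operatorname{ord}_Yf\text{ divides }k\Big\},$$
where $Y$ ranges over the exceptional divisors of a $k$-separating log resolution. McLean's result says that the lowest nonzero degree of $HF_*(\phi^k;\mathbb Z)$ is $2\mu_k-(n-1)$, and that the group vanishes if $\mu_k=\infty$. By universal coefficients, the vanishing in lower degrees holds over every field.

Since $\operatorname{ord}_Yf\ge\operatorname{mult}_0f$, we get $d_k=0$ for $k<\operatorname{mult}_0f$.

Every divisor over the origin has $A(Y)\ge n$. Equality holds only for the exceptional divisor of the blow-up of the origin, along which $f$ vanishes to order $\operatorname{mult}_0f$. So if $k\ne\operatorname{mult}_0f$, then $\mu_k\ge n+1$, and $HF_j(\phi^k)=0$ for $j\le n+2$. Theorem A(1) then gives $E_{k,n+1}=0$.

The ball has $SH_*=0$, and $V_0$ is one-dimensional, in degree $n$. Its generator survives to $V_{\nu-1}$ and dies in $V_\nu$. Hence $E_{\nu,n+1}\neq0$, and therefore $\nu=\operatorname{mult}_0f$. ∎
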